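\documentclass[prd,floatfix,amsmath,amssymb,twocolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{All analytic probability rules allowed by the ``Quantum principle of relativity''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all nondegenerate analytic solutions of the conditions that Dragan and Ekert impose on the probability of motion along multiple paths. Each is a product of one holomorphic function over the zeros of the Feynman amplitude, and is fixed up to normalization by its two-path pattern. Among bounded solutions, conservation of probability in a single two-path interferometer leaves only the Feynman rule, with no assumption about higher-order interference.
\end{abstract}

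\maketitle

In Ref.~\cite{Dragan2020}, Dragan and Ekert argued that superluminal observers force a probabilistic description of particles moving along several paths at once. They assigned to each path a phase $\phi_j$, proportional to its proper time, and asked which functions $\cP^{(n)}(\phi)$ of the phases $\phi=(\phi_1,\ldots,\phi_n)$ can serve as probabilities. They imposed three conditions:
\begin{align}
\cP^{(n)}(\phi_{\pi(1)},\ldots,\phi_{\pi(n)})&=\cP^{(n)}(\phi),\label{sym}\\
\cP^{(n)}(-\phi)&=\cP^{(n)}(\phi),\label{rev}\\
\cP^{(nm)}(\phi\oplus\xi)&=\cP^{(n)}(\phi)\,\cP^{(m)}(\xi).\label{mult}
\end{align}
Here $\pi$ is any permutation, and $\phi\oplus\xi$ lists the $nm$ phases $\phi_i+\xi_j$ of two consecutive stages of motion. They exhibited the solutions
\begin{equation}\label{special}
n^{-\beta}\Big(\sum_j e^{\alpha\phi_j}\Big)^{\gamma}\Big(\sum_j e^{-\alpha\phi_j}\Big)^{\gamma},
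\end{equation}
and argued that their products exhaust the possibilities and that the limit of many paths selects imaginary $\alpha$.

The proposal has been examined critically by several authors \cite{Grudka2022,DelSanto2022,Horodecki2023,Lake2025,Sen2026}. Horodecki \cite{Horodecki2023} asked whether it determines the quantum formalism. In their reply \cite{Reply2023}, Dragan and Ekert left this open and described complex amplitudes as only the simplest covariant solution. The strongest subsequent result is due to Sajnok, D\k{e}bski and Dragan \cite{Sajnok2025}. They added a postulate excluding higher-order interference \cite{Sorkin1994} for every number of paths, and proved that the only bounded, smooth, nontrivial solution is then the Feynman rule. They also discussed conditions \eqref{rev} and \eqref{mult} alone in Fourier space, reporting free functional parameters associated with prime numbers of paths.

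The main question is what conditions \eqref{sym}--\eqref{mult} allow when nothing is added. For analytic probabilities, the answer is one free function and one free number for each prime. Throughout, a \emph{solution} is a family of real-analytic functions $\cP^{(n)}:\mathbb{R}^n\to\mathbb{R}$ that obeys \eqref{sym}--\eqref{mult} and is nondegenerate, meaning that paths of equal phase do not cancel:
\begin{equation}
\chi(n):=\cP^{(n)}(0,\ldots,0)>0 .
\end{equation}
We write $p(\phi)=\cP^{(n)}(\phi)/\chi(n)$, and denote the two-path pattern by $D(s)=p(0,s)$. Analyticity is implicit in the Taylor expansions of Ref.~\cite{Dragan2020}, but it is stronger than the smoothness assumed in Ref.~\cite{Sajnok2025}. We do not classify smooth solutions that fail to be analytic.

To state the result, we associate with $\phi$ the entire function
\begin{equation}
A_\phi(k)=\frac1n\sum_{j=1}^n e^{ik\phi_j},
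\end{equation}
which for real $k$ is the Feynman amplitude. Let $Z(\phi)$ be its complex zeros, counted with multiplicity. None lies on the imaginary axis, where $A_\phi>0$, and they come in pairs $\rho,-\bar\rho$. We call a function $f$ \emph{admissible} if it is holomorphic on the Riemann sphere outside some finite segment $[-ia,ia]$, and
\begin{equation}
f(\infty)=1,\qquad f(-k)=f(k),\qquad f(\bar k)=\overline{f(k)}.
\end{equation}

\begin{theorem}\label{T1}
The solutions are exactly the functions
\begin{equation}\label{general}
\cP^{(n)}(\phi)=\chi(n)\prod_{\rho\in Z(\phi)}f(\rho),
\end{equation}
where $f$ is admissible and $\chi>0$ obeys $\chi(nm)=\chi(n)\chi(m)$. The two-path pattern $D$ determines $f$ uniquely.
\end{theorem}

The proof is given in Appendix~\ref{A}. Its first step is a version of Thiele's characterization of cumulants, which has been extended to continuous functionals in Refs.~\cite{Mattner1999,Cerda2026}. Products over roots are also a known source of multiplicative functions of polynomials \cite{Sinclair2005}. The new step is global: analyticity in the real phases forces $f$ to extend over both complex half-planes.

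Since $f(-\bar\rho)=\overline{f(\rho)}$, the product \eqref{general} is a squared modulus. Positivity of probabilities therefore follows without being assumed. Hadamard factorization gives
\begin{equation}\label{hadamard}
A_\phi(k_0)A_\phi(-k_0)=\prod_{\rho\in Z(\phi)}\Big(1-\frac{k_0^2}{\rho^2}\Big),
\end{equation}
so the Feynman rule $p=|A_\phi(k_0)|^2$ is the case $f=1-k_0^2/k^2$ with real $k_0$. The family \eqref{special} corresponds to $f=(1+\alpha^2/k^2)^\gamma$. On the other hand, $f=e^{-\sigma/k^2}$ with $\sigma>0$ gives
\begin{equation}\label{gauss}
p(\phi)=e^{-\sigma\kappa_2(\phi)},
\end{equation}
where $\kappa_2$ is the variance of the phases. This solution takes values in $(0,1]$ and has no interference fringes. It is a limit of the solutions \eqref{special}, but not a finite product of them, since $f'/f$ has a triple pole. Thus the three conditions do not determine quantum theory, even for probabilities bounded by one.

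They do, however, tie all numbers of paths together. The zeros of $A_{(0,s)}$ are the odd multiples of $\pi/s$, so
\begin{equation}\label{twopath}
D(s)=\prod_{m=1,3,5,\ldots}f(\pi m/s)^2 .
\end{equation}
If $D$ has even one dark fringe, then $f$ has a real zero $k_0\neq0$, and $f/(1-k_0^2/k^2)$ is again admissible. A single dark fringe for two paths therefore forces the factor $|A_\phi(k_0)|^2$ into the probability for every number of paths.

The next question is what singles out the Born rule. Consider an interferometer with two arms and two exits, each exit being reached along two paths. A delay in one arm changes the phase difference at both exits by the same amount. The two differences are therefore $s$ and $s+\delta$, with $\delta$ fixed by the apparatus. If no particles are lost, then
\begin{equation}\label{ports}
D(s)+D(s+\delta)\ \text{ does not depend on } s .
\end{equation}
This one requirement on two paths is enough.

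\begin{theorem}\label{T2}
If each $\cP^{(n)}$ of a solution is bounded and \eqref{ports} holds for some real $\delta$, then there is a real $k_0$ such that, for all $n$,
\begin{equation}\label{born}
\cP^{(n)}(\phi)=\frac{\chi(n)}{n^2}\,\Big|\sum_{j=1}^n e^{ik_0\phi_j}\Big|^2 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{B}. The value $k_0=0$ is the trivial rule without interference, and $\chi$ is a normalization that does not depend on the phases. Conservation of probability has been used before to fix the exponent in the Born rule, once a linear calculus of amplitudes is in place \cite{Aaronson2004,Goyal2010}. Here no addition law of any kind is assumed. Up to the normalization $\chi$, the absence of higher-order interference, postulated in Ref.~\cite{Sajnok2025}, becomes a consequence.

If one prefers to keep that postulate, almost all of it can be discarded. It suffices to impose it on three paths, two of which have equal phases.

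\begin{theorem}\label{T3}
If a solution has bounded $\cP^{(2)}$ and satisfies
\begin{equation}\label{sorkin}
\cP^{(3)}(0,0,s)=2\cP^{(2)}(0,s)+\cP^{(2)}(0,0)-3
\end{equation}
for all real $s$, then it has the form \eqref{born} with real $k_0$.
\end{theorem}

This is proved in Appendix~\ref{C}. The last term in \eqref{sorkin} is the contribution of the single paths, for which $\cP^{(1)}=1$.

Another issue is the limit of many paths, used in Ref.~\cite{Dragan2020} to select complex exponentials. Finiteness of that limit is not enough, because \eqref{gauss} converges to a nonzero value whenever the variance converges. The argument can be repaired by requiring that a small minority of paths never dominates the outcome, however large its phases are. We call a solution \emph{stable} if there are $\varepsilon>0$ and $C$ such that $C^{-1}\le p(\phi)\le C$ whenever at most a fraction $\varepsilon$ of the phases are nonzero.

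\begin{theorem}\label{T4}
A solution is stable if and only if $p(\phi)=\prod_{j=1}^{J}|A_\phi(k_j)|^2$ for finitely many real numbers $k_j$, not necessarily distinct.
\end{theorem}

The proof is in Appendix~\ref{D}. Stability alone thus yields complex amplitudes with real frequencies and even integer exponents.

Horodecki also objected that superluminal covariance plays no part in the derivation of amplitudes. Imposing it would not shorten the list in Theorem~\ref{T1}. The superluminal boosts of Ref.~\cite{Dragan2020} reverse the sign of the Minkowski product, so they at most reverse the sign of all the action integrals $\phi_j$. By \eqref{rev}, every solution is already invariant under this change. Moreover, $c$ does not enter the conditions, and $f(\lambda k)$ is admissible for every $\lambda>0$ whenever $f$ is. These conditions therefore cannot supply the relation between $\hslash$ and $c$ contemplated in Ref.~\cite{Reply2023}. Whether superluminal observers justify a multi-path description in the first place is a separate question, which our results do not address.

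Finally, there is Horodecki's question about observable effects. Within this framework, a departure from the Feynman rule cannot be confined to experiments with three or more paths, such as that of Ref.~\cite{Sinha2010}. Suppose that the two-path pattern has the expansion $\log D(s)=\log\cos^2(k_0s/2)+\sum_d\epsilon_ds^d$, with $d$ even. Then Appendix~\ref{A} gives, for small phases,
\begin{equation}
\log p(\phi)=\log|A_\phi(k_0)|^2+\sum_{d}\epsilon_d\,\frac{\kappa_d(\phi)}{\kappa_d(0,1)},
\end{equation}
where $\kappa_d$ is the $d$-th cumulant of the phases. Any anomaly seen with two paths thus predicts the anomaly for every other number of paths, with no further parameters beyond normalization.

\appendix

\section{Derivation of the general solution\label{A}}

We use standard facts about entire functions, which can be found in Ref.~\cite{Boas1954}. The function $A_\phi$ has exponential type and $A_\phi(0)=1$. Hence $\sum_\rho|\rho|^{-2}<\infty$ and
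\begin{equation}\label{had}
A_\phi(k)=e^{\lambda k}\prod_{\rho\in Z(\phi)}(1-k/\rho)\,e^{k/\rho}
\end{equation}
for some constant $\lambda$, which gives \eqref{hadamard}. We also have $A_{\phi\oplus\xi}=A_\phi A_\xi$, and $Z(t\phi)=Z(\phi)/t$ for real $t\ne0$. We write $\Pi_f(\phi)=\prod_{\rho\in Z(\phi)}f(\rho)$.

\begin{lemma}\label{L1}
Let $f$ be holomorphic on an open subset $U$ of the Riemann sphere containing $\infty$, with $f=1+O(k^{-2})$. Then the set $\{\phi\in\mathbb{R}^n:Z(\phi)\subset U\}$ is open, and $\Pi_f$ is analytic on it.
\end{lemma}

\emph{Proof.} Fix $\phi^0$ in this set. Choose $R$ such that $g=\log f=O(k^{-2})$ is holomorphic on $|k|\ge R$ and $A_{\phi^0}$ has no zero on $|k|=R$. For $\phi$ near $\phi^0$ we have
\begin{equation}\label{outer}
\sum_{|\rho|>R}g(\rho)=-\frac{1}{2\pi i}\oint_{|k|=R}g(k)\frac{A_\phi'(k)}{A_\phi(k)}\,\dd k .
\end{equation}
To see this, insert $A_\phi'/A_\phi=\lambda+\sum_\rho[(k-\rho)^{-1}+\rho^{-1}]$, which converges uniformly on the circle, and evaluate each term by the residues outside the circle. The right-hand side of \eqref{outer} is analytic in $\phi$.

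The zeros with $|\rho|<R$ are constant in number and stay in small discs, contained in $U$, around those of $A_{\phi^0}$. The sums $\sum f(\rho)^j$ over these zeros are integrals of $f^jA_\phi'/(2\pi iA_\phi)$ around the discs, so they are analytic in $\phi$. By Newton's identities, so is the product of the $f(\rho)$. \hfill$\square$

The second lemma lets us move one pair of zeros freely while all the others stay far away.

\begin{lemma}\label{L2}
Let $\re\rho_0>0$ and $R>|\rho_0|$. There are an integer $n$, a disc $\Delta$ centered at $\rho_0$, and a real-analytic map $\Delta\ni\rho\mapsto\phi(\rho)\in\mathbb{R}^n$ such that the only zeros of $A_{\phi(\rho)}$ in $|k|\le R$ are simple zeros at $\rho$ and $-\bar\rho$.
\end{lemma}

\emph{Proof.} We start from a continuous distribution of phases, of a type familiar in the theory of characteristic functions \cite{Lukacs1970}. Define $Q$ by $Q(ik)=(1-k/\rho_0)(1+k/\bar\rho_0)$. It is a real quadratic polynomial with non-real roots and $Q(0)=1$, so its minimum on the real line is positive. Let $\Gamma$ be the centered Gaussian density of variance $\sigma^2$, and put
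\begin{equation}
\nu(x)=Q(-\partial_x)\Gamma(x)=\Big[Q\Big(\frac{x}{\sigma^2}\Big)-\frac{1}{|\rho_0|^2\sigma^2}\Big]\Gamma(x).
\end{equation}
For large $\sigma$ this is a positive probability density. Its characteristic function $Q(ik)e^{-\sigma^2k^2/2}$ vanishes only at $\rho_0$ and $-\bar\rho_0$.

Let $\omega=\re\rho_0$, and define
\begin{align}
X_y(x)&=x+y_1\cos\omega x+y_2\sin\omega x,\\
B(k,y)&=\int e^{ikX_y(x)}\nu(x)\,\dd x .
\end{align}
The map $y\mapsto B(\rho_0,y)/(i\rho_0)$ from $\mathbb{R}^2$ to $\mathbb{C}\cong\mathbb{R}^2$ vanishes at $y=0$. Its Jacobian there is the Gram matrix of $\cos\omega x$ and $\sin\omega x$ with the positive weight $e^{-x\im\rho_0}\nu(x)$, which is invertible.

Now let $x_j$ be the $j/(n+1)$ quantile of $\nu$, and put $B_n(k,y)=n^{-1}\sum_{j=1}^ne^{ikX_y(x_j)}$. For $(k,y)$ in a compact subset of $\mathbb{C}^3$, the integrand is bounded by $Ke^{K|x|}$ for some $K$. In the quantile variable this bound is integrable and monotone near both endpoints. The Riemann sums $B_n$ are therefore locally bounded and converge to $B$. By Vitali's theorem they converge locally uniformly, together with their derivatives.

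A nondegenerate zero persists under $C^1$-small perturbations. For large $n$ there is thus a real $y^{(n)}\to0$ with $B_n(\rho_0,y^{(n)})=0$ and an invertible Jacobian in $y$. By Hurwitz's theorem, $B_n(\cdot,y^{(n)})$ has exactly two zeros in $|k|\le R$ for large $n$, and they must be $\rho_0$ and $-\bar\rho_0$. Fix such an $n$. The implicit function theorem solves $B_n(\rho,y)=0$ for a real $y(\rho)$ that is real-analytic near $\rho_0$. The phases $\phi_j(\rho)=X_{y(\rho)}(x_j)$ have the required property when $\Delta$ is small enough. \hfill$\square$

\emph{Proof of Theorem~\ref{T1}.} If $f$ is admissible, then $\Pi_f$ is real, and it is analytic by Lemma~\ref{L1}. It obeys \eqref{sym}--\eqref{mult} because $f$ is even and $Z(\phi\oplus\xi)$ is the union of $Z(\phi)$ and $Z(\xi)$. Conversely, take any solution. Setting all phases to zero in \eqref{mult} shows that $\chi$ is multiplicative, so $p$ is a solution too. We proceed in three steps.

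\emph{Step 1: the Taylor series.} Define the cumulants by $\log A_\phi(k)=\sum_{d\ge1}\kappa_d(\phi)(ik)^d/d!$. They are additive under $\oplus$. Let $q_d^{(n)}$ be the part of degree $d$ in the Taylor series of $\log p$ at the origin of $\mathbb{R}^n$. By \eqref{mult},
\begin{equation}\label{add}
q_d^{(nm)}(\phi\oplus\xi)=q_d^{(n)}(\phi)+q_d^{(m)}(\xi).
\end{equation}
For $n\ge d$, the symmetric polynomial $q_d^{(n)}$ is a polynomial $T_{d,n}(\kappa_1,\ldots,\kappa_d)$ of weight $d$, where $\kappa_j$ has weight $j$. It is unique, because these cumulants fill a set with nonempty interior: the Jacobian of the first $d$ moments is a Vandermonde matrix with rescaled rows.

Taking $\xi=0$ in \eqref{add} repeats each phase $m$ times and leaves the cumulants unchanged. Hence $T_{d,n}=T_{d,nm}=T_{d,m}$ for $n,m\ge d$, and the same polynomial $T_d$ also represents $q_d^{(n)}$ for $n<d$. Now \eqref{add} says that $T_d$ is additive, hence linear, hence a multiple of $\kappa_d$. Condition \eqref{rev} removes the odd $d$.

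For even $d\geq2$, the logarithm of \eqref{hadamard} gives
\begin{equation}
S_d(\phi):=\sum_{\rho\in Z(\phi)}\rho^{-d}=-\frac{i^d\kappa_d(\phi)}{(d-1)!}.
\end{equation}
Near the origin we therefore have
\begin{equation}\label{local}
\log p(\phi)=\sum_{d=2,4,\ldots}b_dS_d(\phi),
\end{equation}
with real coefficients $b_d$ that do not depend on $n$.

\emph{Step 2: $f$ near infinity.} For two paths,
\begin{equation}
S_d(0,s)=2(s/\pi)^d\sum_{m=1,3,\ldots}m^{-d},
\end{equation}
and the last sum is at least $1$. So $D$ determines every $b_d$, which gives the uniqueness claim. Since the Taylor series of $\log D$ converges near zero, $g(k)=\sum_db_dk^{-d}$ converges for $|k|>R_0$, with some finite $R_0$. Put $f=e^g$ and fix $R>R_0$. For small $\phi$ all zeros satisfy $|\rho|>R$, and $\sum_\rho\sum_d|b_d||\rho|^{-d}<\infty$. Exchanging the sums in \eqref{local} gives $p=\Pi_f$ near the origin, for every $n$.

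\emph{Step 3: continuation of $f$.} Let $U$ consist of $\infty$ and of those $k\neq0$ to which $f$ can be continued from infinity along the ray $\{tk:t\ge1\}$. In the variable $1/k$ this is the Mittag-Leffler star of $f$. It is open and connected, and $f$ is single-valued on it. Both $U$ and $f$ inherit the symmetries under $k\mapsto-k$ and $k\mapsto\bar k$. The set $\{\phi:Z(\phi)\subset U\}$ is star-shaped about the origin, since $Z(t\phi)=Z(\phi)/t$. By Lemma~\ref{L1} and the identity theorem, $p=\Pi_f$ on all of this set.

Suppose that $U$ misses a point of the right half-plane. Let $\rho_0$ be the outermost missing point on the ray through it, so that $|\rho_0|\le R_0<R$. Take $\phi(\rho)$ from Lemma~\ref{L2}, and let $W(\rho)$ be the product of $f$ over the zeros of $A_{\phi(\rho)}$ outside $|k|=R$. By \eqref{outer}, $W$ is real-analytic and nowhere zero on $\Delta$. Thus $H(\rho)=p(\phi(\rho))/W(\rho)$ is real-analytic on the whole of $\Delta$, and
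\begin{equation}\label{modulus}
H(\rho)=f(\rho)f(\bar\rho)\qquad\text{for }\rho\in\Delta\cap U .
\end{equation}

After shrinking $\Delta$, we can write $H(\rho)=\widetilde H(\rho,\bar\rho)$ with $\widetilde H(z,w)$ holomorphic for $z,\bar w\in\Delta$. Let $V$ be the component of $\Delta\cap U$ that contains the points $t\rho_0$ with $t$ slightly above $1$. For $z,\bar w\in V$, the holomorphic functions $\widetilde H(z,w)$ and $f(z)f(w)$ agree when $w=\bar z$, by \eqref{modulus}. They then have the same Taylor coefficients at such a point, and so agree for all $z,\bar w\in V$.

Choose $z_1\in V$ with $f(\bar z_1)\ne0$. The function $\widetilde H(z,\bar z_1)/f(\bar z_1)$ is holomorphic on $\Delta$ and equals $f$ on $V$. It continues $f$ along the ray through $\rho_0$, which is a contradiction.

So $U$ contains both open half-planes and the region $|k|>R_0$. Hence $f$ is admissible, $Z(\phi)\subset U$ for every $\phi$, and \eqref{general} holds everywhere. \hfill$\square$

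\section{Derivation of the Born rule\label{B}}

We prove Theorem~\ref{T2}. If $\delta=0$, then $D=1$ and $f=1$. Otherwise we may take $\delta>0$. By \eqref{twopath}, $D$ is the square of a function holomorphic in $\re s>0$. By \eqref{ports} it has period $2\delta$ on the real line, and hence in that half-plane. It therefore extends to a periodic entire function whose zeros all have even order. We first use boundedness to show that this function has finite order.

\emph{Step 1: averages along rays.} Define
\begin{equation}
L(r)=\max_{|s|\le r}\log|D(s)|,\qquad N(r)=\sup_{0<t\le r}\frac{L(t)}{t^2}.
\end{equation}
Both are nonnegative and nondecreasing, and $N$ is finite because $D=1+O(s^2)$. For every complex $w$,
\begin{equation}\label{ray}
\frac1r\int_0^r\big|\log|D(tw)|\big|\,\dd t\le11\,L(4r|w|).
\end{equation}
It suffices to check this for $|w|=1$, using the Poisson--Jensen formula in the disc of radius $2r$. For $|z|\le r$ the Poisson kernel is at most $3$. The mean of $|\log|D||$ on the boundary is at most $2L(2r)$, since the mean of $\log|D|$ is nonnegative. Each zero $z_0$ contributes at most $\log(3r/|z-z_0|)$ in absolute value, and the average of this along the segment is at most $1+\log6$. By Jensen's formula there are at most $L(4r)/\log2$ zeros in the disc. Adding these bounds gives \eqref{ray}.

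For $\re w>0$ put $v(w)=\log|f(\pi/w)|^2$. This function is subharmonic, and $v=O(|w|^2)$ near zero. Equation \eqref{twopath} and its M\"obius inversion read
\begin{align}
\log|D(w)|&=\sum_{m=1,3,\ldots}v(w/m),\label{sumv}\\
v(w)&=\sum_{m=1,3,\ldots}\mu(m)\log|D(w/m)|,
\end{align}
where $\mu$ is the M\"obius function. Away from a discrete set of points, these series and the double series used in the inversion converge absolutely. Below, $K$ denotes constants that may depend on the solution and may change from line to line. From \eqref{ray} and $\sum m^{-2}<\infty$ we obtain
\begin{equation}\label{rayv}
\frac1r\int_0^r|v(tw)|\,\dd t\le Kr^2|w|^2N(4r|w|).
\end{equation}

\emph{Step 2: finite order.} Apply Lemma~\ref{L2} with $R=64\pi$ at the points $\rho_0=\pi/w$, where $w$ lies on the arc $|w|=1$, $|\arg w|\le\pi/3$. By compactness, finitely many of the resulting discs suffice, even after halving their radii. For each $w$ on the arc we thus obtain phases $\phi$, with $n$ and $\max_j|\phi_j|$ bounded uniformly in $w$. Their zeros in the right half-plane are $\pi/w$ and further points $\pi/w_j$ with $|w_j|<1/64$. Jensen's formula and the bound $|A_\phi(k)|\le e^{|k|\max_j|\phi_j|}$ give $\sum_j|w_j|^2\le K$.

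Since the finitely many functions $\cP^{(n)}$ involved are bounded, for all $t>0$ we have
\begin{equation}
\log p(t\phi)=v(tw)+\sum_jv(tw_j)\le K .
\end{equation}
With $v^+=\max(v,0)$, the estimate \eqref{rayv} applied to each $w_j$ yields
\begin{equation}\label{plus}
\frac1r\int_0^rv^+(tw)\,\dd t\le K+Kr^2N(r/16),
\end{equation}
uniformly on the arc.

Let $|\arg z|\le\pi/6$. The disc of radius $|z|/2$ around $z$ lies in the sector of half-angle $\pi/3$ and radius $2|z|$. The sub-mean-value inequality and \eqref{plus}, with $r=2|z|$, give $v(z)\le K+K|z|^2N(|z|/8)$. Since $v=O(|z|^2)$ near zero, it follows that
\begin{equation}
v(z)\le K|z|^2\,[1+N(|z|/8)].
\end{equation}
By \eqref{sumv}, a bound of the same form holds for $\log|D(z)|$.

If $r\ge\delta$, any point with $|s|\le r$ can be translated by a multiple of $2\delta$ to a point $z$ with $\sqrt3\,r\le\re z<\sqrt3\,r+2\delta$. Then $|\arg z|\le\pi/6$ and $|z|\le4r$. Periodicity gives $L(r)\le Kr^2[1+N(r/2)]$ for $r\ge\delta$, and therefore
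\begin{equation}
1+N(r)\le K\,[1+N(r/2)]\qquad\text{for all }r>0.
\end{equation}
Iterating this inequality shows that $N$ grows at most as a power of $r$. So $D$ has finite order.

\emph{Step 3: the two-path pattern.} Write $D=u^2$, with $u$ entire of finite order and $u(s+2\delta)=\pm u(s)$. The constant $C$ in \eqref{ports} satisfies $C\ge D(0)=1$, and
\begin{equation}
[u(s)+iu(s+\delta)]\,[u(s)-iu(s+\delta)]=C .
\end{equation}
The first factor is entire, of finite order and without zeros. By Hadamard's theorem it equals $\sqrt C\,e^{ih(s)}$ for a polynomial $h$, and then $u=\sqrt C\cos h$. This factor has period $4\delta$, so $h'$ is a periodic polynomial. Thus $h(s)=k_0s/2+\theta$, where $e^{2ik_0\delta}=1$, and in particular $k_0$ is real.

The conditions $D(0)=1$ and $D'(0)=0$ now give $D(s)=\cos^2(k_0s/2)$. This is the pattern of $f=1-k_0^2/k^2$. By the uniqueness in Theorem~\ref{T1}, \eqref{born} holds for every $n$. \hfill$\square$

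\section{The three-path sum rule\label{C}}

We prove Theorem~\ref{T3}. Setting $s=0$ in \eqref{sorkin} gives $\chi(3)=3\chi(2)-3$, so $\chi(2)>1$. The sum rule becomes
\begin{equation}\label{lam}
p(0,0,s)-1=\lambda\,[D(s)-1],
\end{equation}
where $\lambda=2\chi(2)/[3\chi(2)-3]>2/3$.

Let $r_d=S_d(0,0,1)/S_d(0,1)$ for even $d$. Comparing variances gives $r_2=8/9$. We claim that $r_d<2/3$ for $d\ge4$. The zeros of $2+e^{ik}$ are $\pi m-i\log2$ with $m$ odd. With $\tan\theta=(\log2)/\pi$, so that $0.217<\theta<0.218$, we have
\begin{equation}
r_d=\frac{\sum_m\re\,(m+i\tan\theta)^{-d}}{\sum_mm^{-d}},
\end{equation}
where $m=1,3,5,\ldots$. The denominator exceeds $1$. For $d\ge4$, the terms of the numerator with $m\ge3$ contribute at most $\pi^4/96-1<0.015$. The term with $m=1$ is $\cos^d\theta\,\cos d\theta$. For $4\le d\le24$ it is below $0.65$, since $0.868<d\theta<2\pi-0.868$. For $d\ge26$ it is at most $\cos^{26}\theta<0.55$. Hence $r_d<0.665$, as claimed.

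Insert \eqref{local} into \eqref{lam}. The coefficient of $s^d$ expresses $(r_d-\lambda)b_d$ as a polynomial in $b_2,\ldots,b_{d-2}$ without constant term. If all $b_d$ vanish, then \eqref{born} holds with $k_0=0$. Otherwise the first nonzero $b_d$ requires $r_d=\lambda>2/3$, so $d=2$ and $\lambda=8/9$. Then $r_d\ne\lambda$ for all $d\ge4$, and $b_2$ determines every other coefficient.

The function $f=1-k_0^2/k^2$ with $k_0^2=-b_2$ has this value of $b_2$. It gives $D=(1+\cos k_0s)/2$ and $p(0,0,s)=(5+4\cos k_0s)/9$, which satisfy \eqref{lam} with $\lambda=8/9$. It is therefore the solution, and boundedness of $D$ makes $k_0$ real. \hfill$\square$

\section{Stable solutions\label{D}}

We prove Theorem~\ref{T4}. The stated products are stable, since $1-2\varepsilon\le|A_\phi(k)|\le1$ for real $k$ when at most a fraction $\varepsilon$ of the phases are nonzero.

Conversely, take a stable solution, with $g=\log f$ and $R$ as in Appendix~\ref{A}. Consider $n$ paths, one with phase $s$ and the others with phase zero, so that $A_\phi=1+(e^{iks}-1)/n$. For fixed $s$ and large $n$ there are no zeros in $|k|\le R$. Integrating \eqref{outer} by parts gives $\log p=\tau(s)/n+O(n^{-2})$, where
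\begin{equation}\label{tau}
\tau(s)=\frac1{2\pi i}\oint_{|k|=R}\frac{f'(k)}{f(k)}\,e^{iks}\,\dd k .
\end{equation}
Join $\lfloor\varepsilon n\rfloor$ copies of this configuration with $\oplus$. At most a fraction $\varepsilon$ of the resulting phases are nonzero. Stability and \eqref{mult} then give, as $n\to\infty$, the bound $|\tau(s)|\le M:=\varepsilon^{-1}\log C$ for all real $s$.

It follows that
\begin{equation}
h(k)=i\int_0^\infty\tau(s)e^{-iks}\,\dd s
\end{equation}
is holomorphic for $\im k<0$. Inserting \eqref{tau} shows that $h=f'/f$ for $\im k<-R$. Integrating $f'=hf$ extends $f$, without zeros, to the lower half-plane, and evenness does the same for the upper one. So $f$ is holomorphic except at $k=0$, and all its zeros are real.

A zero $k_j\neq0$ has multiplicity
\begin{equation}
m_j=\lim_{y\downarrow0}\;y\int_0^\infty\tau(s)e^{-ik_js}e^{-ys}\,\dd s ,
\end{equation}
this being the limit of $-iy\,h(k_j-iy)$. For any finite set of distinct zeros, expand the nonnegative quantity $y\int_0^\infty|\tau-\sum_jm_je^{ik_js}|^2e^{-ys}\dd s$ and let $y\downarrow0$. This gives $\sum_jm_j^2\le M^2$, so $f$ has finitely many zeros.

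We can now write $f=f_1\prod_{j=1}^J(1-k_j^2/k^2)$, listing the positive zeros with multiplicity. The function $f_1$ is holomorphic and nonzero except at $k=0$. Its transform \eqref{tau} is $\tau_1=\tau-\sum_j(2\cos k_js-2)$, which is bounded on the real line. The contour defining $\tau_1$ can be shrunk at will, so $\tau_1$ has exponential type zero.

Bernstein's inequality \cite{Boas1954} states that an entire function of exponential type at most $\eta$, bounded by $M_1$ on the real line, has derivative bounded there by $\eta M_1$. Hence $\tau_1$ is constant, and equal to $\tau_1(0)=0$. Its derivatives at zero are, up to powers of $i$, the Laurent coefficients of $f_1'/f_1$. Thus $f_1=1$, and \eqref{hadamard} completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Dragan2020}
A. Dragan and A. Ekert, New J. Phys. {\bf 22}, 033038 (2020).

\bibitem{Grudka2022}
A. Grudka and A. W\'ojcik, New J. Phys. {\bf 24}, 098001 (2022).

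\bibitem{DelSanto2022}
F. Del Santo and S. Horvat, New J. Phys. {\bf 24}, 128001 (2022).

\bibitem{Horodecki2023}
R. Horodecki, New J. Phys. {\bf 25}, 128001 (2023).

\bibitem{Lake2025}
M. J. Lake, Eur. Phys. J. C {\bf 85}, 92 (2025).

\bibitem{Sen2026}
A. Sen, M. Salzger, and V. Vilasini, arXiv:2610.00494 (2026).

\bibitem{Reply2023}
A. Dragan and A. Ekert, \emph{Reply to the comment on ``Quantum principle of relativity''}, arXiv preprint (September 2023).

\bibitem{Sajnok2025}
K. Sajnok, K. D\k{e}bski, and A. Dragan, arXiv:2512.10497 (2025).

\bibitem{Sorkin1994}
R. D. Sorkin, Mod. Phys. Lett. A {\bf 9}, 3119 (1994).

\bibitem{Mattner1999}
L. Mattner, Doc. Math. {\bf 4}, 601 (1999).

\bibitem{Cerda2026}
S. de la Cerda, arXiv:2606.29615 (2026).

\bibitem{Sinclair2005}
C. D. Sinclair, arXiv:math/0509591 (2005).

\bibitem{Aaronson2004}
S. Aaronson, arXiv:quant-ph/0401062 (2004).

\bibitem{Goyal2010}
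P. Goyal, K. H. Knuth, and J. Skilling, Phys. Rev. A {\bf 81}, 022109 (2010).

\bibitem{Sinha2010}
U. Sinha, C. Couteau, T. Jennewein, R. Laflamme, and G. Weihs, Science {\bf 329}, 418 (2010).

\bibitem{Boas1954}
R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954).

\bibitem{Lukacs1970}
E. Lukacs, \emph{Characteristic Functions}, 2nd ed. (Griffin, London, 1970).

\end{thebibliography}
\end{document}
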